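# A short proof of the Hovsepyan–Vogelius scattering criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovsepyan and Vogelius gave a criterion for a planar analytic inhomogeneity to scatter an incident wave. It rests on the asymptotics of a boundary integral in which two orders of cancellation occur. We give a proof in which no cancellation has to be found. We take a primitive in $\bar z$ that vanishes at the saddle point, and Green's formula then reduces the theorem to one Gaussian moment. The proof also removes the analyticity hypothesis on the incident wave.

## 1. The theorem

Let $k>0$, and let the incident wave $u$ solve $\Delta u+k^2u=0$ in $\mathbb R^2$. We use the first four hypotheses of [HV].

- **(H1)** $\Gamma$ is a simple closed curve, parametrized counterclockwise by $x(t)=(x_1(t),x_2(t))$, $t\in[-\pi,\pi]$. The functions $x_1,x_2$ are holomorphic in an open set $\mathcal T\subset\mathbb C$ containing $[-\pi,\pi]$.
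- **(H2)** The domain $D$ enclosed by $\Gamma$ has constant refractive index $0<q\ne1$.
- **(H3)** The derivative of $g=x_1+ix_2$ has a simple zero at $t_0\in\mathcal T\setminus\{\pm\pi\}$.
- **(H4)** There is a contour $\mathcal C\subset\mathcal T$ from $-\pi$ to $\pi$, passing through $t_0$, with $\operatorname{Re}g<\operatorname{Re}g(t_0)$ on $\mathcal C\setminus\{t_0\}$.

**Conventions.** By (H3), $g(t_0)-g(t)$ has a double zero at $t_0$. Its square root is therefore a holomorphic local coordinate $s$, unique up to sign:
$$g(t)=g(t_0)-s^2 .$$
Near $t_0$, the inequality in (H4) defines two *valleys*, $\pm\operatorname{Re}s>|\operatorname{Im}s|$.

We give (H4) its usual meaning in the method of steepest descent: $\mathcal C$ is a deformation of $[-\pi,\pi]$ within $\mathcal T$, and it passes through $t_0$ once, from one valley to the other. The proof in [HV] needs both properties. They are automatic when $\mathcal T$ is simply connected and $\mathcal C$ is a smooth simple arc. Section 4 shows that the asymptotic formula below is false for contours that merely touch $t_0$ and turn back.

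Choose the sign of $s$ so that $\mathcal C$ passes from $\operatorname{Re}s<0$ to $\operatorname{Re}s>0$, and put
$$\gamma=\frac{dt}{ds}(0)=\sqrt{\frac{-2}{g''(t_0)}}.$$
This fixes the branch of the square root. If $e^{i\omega}$ is the direction in which $\mathcal C$ leaves $t_0$, then $|\arg(e^{i\omega}/\gamma)|\le\pi/4$, so it is the branch of [HV, Remark 3.2].

For $\lambda>0$ set
$$\mu=\sqrt{\lambda^2+k^2q}-\lambda,\qquad \phi(x)=e^{\lambda(x_1+ix_2)+i\mu x_2},\qquad I(\lambda)=\int_\Gamma(\phi\,\partial_nu-u\,\partial_n\phi)\,d\ell .$$
This is the integral $I(\lambda)$ of [HV], where $\mu$ is called $\tilde\lambda$. Note that $\Delta\phi+k^2q\phi=0$ and $\mu=O(1/\lambda)$. The wave $u$ is *scattered* by $D$ if its scattered field does not vanish identically outside $D$.

**Theorem 1.** *Assume (H1)–(H4). As $\lambda\to\infty$,*
$$I(\lambda)=\lambda^{-3/2}e^{\lambda g(t_0)}\big[C_1+O(1/\lambda)\big],\qquad C_1=k^2(q-1)\sqrt{\frac{-2\pi}{g''(t_0)}}\;u(x(t_0))\,x_2'(t_0).$$
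*In particular, if $u(x(t_0))\,x_2'(t_0)\neq0$, then $u$ is scattered by $D$.*

Here $u(x(t_0))$ is a value of the entire extension of $u$ to $\mathbb C^2$, which always exists (Step 1 below).

### Previous work

Theorem 1 is the main theorem of Hovsepyan and Vogelius [HV, Theorem 3.1]. They assume in addition (H5): $u$ extends holomorphically to a neighbourhood of $x(\mathcal T)$. Their approach descends from work on the Pompeiu problem by Berenstein [B] and by Garofalo and Segala [GS]. I know of two proofs.

- The proof in [HV, §5.1] integrates by parts twice along $\Gamma$, producing an amplitude that contains second derivatives of $u$. It splits the integral into a main term and two remainders, and applies a saddle point theorem from [O]. A separate lemma evaluates the amplitude at $t_0$. There the mixed derivatives cancel, and the Helmholtz equation produces the factor $q-1$.
- Hovsepyan [H] also integrates by parts twice, but collects the result into one amplitude that is analytic in $1/\lambda$. He expands it and applies steepest descent term by term. Assuming (H5) and $x'(t_0)\ne0$, this gives the complete asymptotic expansion.

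### What is new

The new ingredient is the representation (3) below. Its amplitude is a product of two factors that both vanish at $t_0$, so the power $\lambda^{-3/2}$ and the constant $C_1$ can be read off from it. The two integrations by parts, the splitting into remainders and the evaluation lemma all disappear. No derivative of $u$ appears in the asymptotic calculation, and no saddle point theorem is quoted.

Hypothesis (H5) is dropped. The same representation also gives the second-order theorem of [HV] (Section 3).

The individual tools are classical. For holomorphic extension of solutions see [V], for the complex Green formula on analytic curves see [D], and for the coordinate $s$ see [O].

## 2. Proof of Theorem 1

As in [HV], Green's identity gives
$$I(\lambda)=k^2(q-1)\int_Du\phi\,dx. \tag{1}$$
Green's theorem holds for every rectifiable Jordan curve, so cusps are allowed.

If $u$ is not scattered, its scattered field $u^{\rm sc}$ vanishes outside $D$ and solves $(\Delta+k^2q)u^{\rm sc}=k^2(1-q)u\chi_D$ in $\mathbb R^2$. Pairing this compactly supported equation with $\phi$ gives $I(\lambda)=0$ for all $\lambda$. So it suffices to prove the asymptotic formula.

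**Step 1: $u$ is entire.** The function $H(y)=u(y_1,y_2)e^{ky_3}$ is harmonic in $\mathbb R^3$. Poisson's formula at $x=(x_1,x_2,0)$, $|x|<R$, reads
$$u(x_1,x_2)=\frac{R^2-x\cdot x}{4\pi R}\int_{|y|=R}\frac{H(y)\,dS(y)}{(R^2-2x\cdot y+x\cdot x)^{3/2}}.$$
For complex $x$ with $|x|<R/3$, the polynomial $R^2-2x\cdot y+x\cdot x$ has positive real part, so the right side is holomorphic there. Since $R$ is arbitrary, $u$ extends to an entire function on $\mathbb C^2$.

**Step 2: a primitive that vanishes at the saddle.** In the coordinates $z=x_1+ix_2$, $w=x_1-ix_2$ of $\mathbb C^2$, write $u(x)=U(z,w)$. The real plane is $w=\bar z$. Put
$$h(t)=x_1(t)-ix_2(t),\qquad z_0=g(t_0),\qquad w_0=h(t_0),$$
and define
$$P(z,w)=\int_{w_0}^{w}U(z,\zeta)\,e^{\mu(z-\zeta)/2}\,d\zeta . \tag{2}$$
This function is entire in $(z,w,\mu)$. Since $\mu$ stays bounded, $P$ and each of its derivatives are bounded on compact sets, uniformly in $\lambda$.

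On the real plane, $u\phi=\partial_{\bar z}\big[P(z,\bar z)e^{\lambda z}\big]$. Apply Green's formula $\int_D\partial_{\bar z}f\,dx=\frac1{2i}\oint_\Gamma f\,dz$, and then deform $[-\pi,\pi]$ into $\mathcal C$. This gives
$$\boxed{\ \int_Du\phi\,dx=\frac1{2i}\int_{\mathcal C}P\big(g(t),h(t)\big)\,g'(t)\,e^{\lambda g(t)}\,dt.\ } \tag{3}$$

**Step 3: a Gaussian moment.** In a small disc about $s=0$, take points $s_-$ and $s_+$ of $\mathcal C$ just before and just after the saddle. By Cauchy's theorem we may replace the arc between them by the polygon $s_-\to-\delta\to\delta\to s_+$, with $\delta>0$ small. The first and last sides lie in the valleys, which are convex. By compactness, there is $\eta>0$ such that $\operatorname{Re}g\le\operatorname{Re}z_0-\eta$ on the whole new contour outside the side $[-\delta,\delta]$.

On that side $g=z_0-s^2$ and $g'\,dt=-2s\,ds$. Hence (1) and (3) give
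$$I(\lambda)=ik^2(q-1)\,e^{\lambda z_0}\left[\int_{-\delta}^{\delta}s\,p(s)\,e^{-\lambda s^2}ds+O(e^{-\eta\lambda})\right], \tag{4}$$
where $p(s)=P\big(z_0-s^2,\,h(t(s))\big)$.

By (2), $p(0)=0$. So $p(s)=a_1s+a_2s^2+O(s^3)$ uniformly in $\lambda$, and the chain rule gives
$$a_1=u(x(t_0))\,e^{i\mu x_2(t_0)}\,h'(t_0)\,\gamma . \tag{5}$$
The term with $a_2$ contributes an odd integrand to (4). Therefore the bracket in (4) equals
$$\tfrac{\sqrt\pi}{2}\,a_1\,\lambda^{-3/2}+O(\lambda^{-5/2}).$$
Finally, $e^{i\mu x_2(t_0)}=1+O(1/\lambda)$, and $h'(t_0)=-2ix_2'(t_0)$ because $g'(t_0)=0$. Thus
$$ik^2(q-1)\tfrac{\sqrt\pi}{2}\,a_1=k^2(q-1)\sqrt\pi\,\gamma\;u(x(t_0))\,x_2'(t_0)+O(1/\lambda)=C_1+O(1/\lambda).\qquad\blacksquare$$

The remaining two sections are complements and are not used in this proof.

## 3. The second-order term

When $C_1=0$, [HV, Theorem 3.4] obtains the next term by a further splitting of the remainders. In (4) it is simply the next Gaussian moment. Write $g_j=g^{(j)}(t_0)$ and $h_j=h^{(j)}(t_0)$, and evaluate $U$ and its derivatives at $(z_0,w_0)$.

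**Theorem 2.** *Assume (H1)–(H4) and $C_1=0$. Then*
$$I(\lambda)=\lambda^{-5/2}e^{\lambda g(t_0)}\big[C_2+O(1/\lambda)\big],\qquad C_2=\frac{i\sqrt\pi}{8}\,k^2(q-1)\,\gamma^3M,$$
*where*
$$M=\Big(h_3-\frac{g_3h_2}{g_2}\Big)U+h_1\Big[3g_2U_z+\Big(3h_2-\frac{g_3h_1}{g_2}\Big)U_w+h_1^2U_{ww}\Big].$$
*In particular, $u$ is scattered if $M\neq0$.*

*Proof.* The condition $C_1=0$ means $h_1U=0$. By (5), $a_1=0$ for every $\mu$, so $p(s)=a_2s^2+a_3s^3+a_4s^4+O(s^5)$. By parity, the bracket in (4) equals
$$\tfrac{3\sqrt\pi}{4}\,a_3\,\lambda^{-5/2}+O(\lambda^{-7/2}).$$
Since $a_3$ is entire in $\mu=O(1/\lambda)$, it remains to show that $a_3=\gamma^3M/6$ at $\mu=0$.

Let $W=h(t(s))-w_0$. At $\mu=0$, Taylor's formula in (2) gives
$$p(s)=UW-s^2U_zW+\tfrac12U_wW^2+\tfrac16U_{ww}W^3+O(s^4).$$
Inverting $g(t)=z_0-s^2$ gives $t-t_0=\gamma s-\frac{g_3\gamma^2}{6g_2}s^2+cs^3+O(s^4)$ for some constant $c$. Hence
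$$W=h_1\gamma s+\frac{\gamma^2}{6}\Big(3h_2-\frac{g_3h_1}{g_2}\Big)s^2+\Big[ch_1+\frac{\gamma^3}{6}\Big(h_3-\frac{g_3h_2}{g_2}\Big)\Big]s^3+O(s^4).$$
Now collect the coefficient of $s^3$ in $p$. The constant $c$ drops out because $h_1U=0$. Using $-\gamma=g_2\gamma^3/2$ in the $U_z$ term, we obtain $\gamma^3M/6$. $\blacksquare$

The constant $C_2$ is written differently in [HV], but both expressions are the limit of $\lambda^{5/2}e^{-\lambda g(t_0)}I(\lambda)$. The square bracket in $M$ is $\frac14L_1u$, where $L_1$ is the operator found in [H].

For the deltoid $g=2e^{it}+e^{-2it}$ at $t_0=0$, we have $h_1=0$, $g_2=h_2=-6$, $g_3=-h_3=6i$ and $\gamma=1/\sqrt3$. This gives $C_2=\sqrt{\pi/12}\,k^2(q-1)\,u(3,0)$, the value obtained by computer algebra in [HV, §3.4.2].

## 4. Why the contour must cross the saddle

The crossing convention of Section 1 cannot be omitted. Take the limaçon
$$g(t)=-(e^{it}-2)^2,\qquad \mathcal T=\mathbb C,\qquad t_0=-i\ln2 .$$
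Then (H1) and (H3) hold, $g(t_0)=0$ and $x_2'(t_0)\ne0$. Moreover $\operatorname{Re}g<0$ on $[-\pi,\pi]$ and on the segment $[0,t_0)$. So the contour $-\pi\to0\to t_0\to0\to\pi$ satisfies the inequality in (H4), although it returns to the valley it came from.

For a plane wave, $C_1\neq0$. But $\overline D\subset\{x_1<0\}$, so $I(\lambda)$ decays exponentially by (1). The asymptotic formula therefore fails for this contour.

The same point affects the cardioid $g=-\frac12(e^{it}-1)^2$, $t_0=0$, of [HV, §3.4.1]. There the integrand of (3) is entire and $2\pi$-periodic. We may therefore integrate over a period of the line $\operatorname{Im}t=\ln5$, on which $\operatorname{Re}g\le-\frac12+\frac15+\frac1{50}<-\frac14$. Thus $I(\lambda)=O(e^{-\lambda/4})$, while $g(t_0)=0$, and there is no term of order $\lambda^{-5/2}$. That application needs a different argument, and we make no claim about scattering by the cardioid.
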